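\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{hyperref}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{{\bf Proof}:}{\hfill$\Box$\vskip 4mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\sr}{\rightarrow}
\newcommand{\wt}{\widetilde}

\begin{document}
\parskip = 2mm
\begin{center}
{\bf\Large Pairing functions and sub-quotients of the C-system of a module over a monad}

\vspace{3mm}
{Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
Voevodsky attached a C-system $CC(R,LM)$ to a monad $R$ on sets and a left module $LM$. He showed that systems of judgements of the four standard kinds describe those of its regular sub-quotients which satisfy an additional compatibility condition. We study when this condition can be removed.

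Suppose that some type with one variable has infinitely many closed instances. We prove that either the judgements over $(R,LM)$ present every countable C-system, or they miss, even up to isomorphism, a countable regular sub-quotient of $CC(R,LM)$ itself. The first case occurs exactly when $(R,LM)$ has a pairing function. The result holds for every infinite cardinal. We also settle the question for countable nominal signatures with dependent types.
\end{abstract}

\subsection{Introduction}

To specify a dependent type theory one fixes a raw syntax and then selects the valid judgements. In \cite{Cofamodule} Voevodsky gave both steps an algebraic form. The raw syntax is a monad $R$ of terms with a module $LM$ of types, and it defines a C-system $CC(R,LM)$. His main result \cite[Proposition 6.11]{Cofamodule} concerns systems of judgements of Martin-L\"of's four kinds which obey the structural rules. It identifies them with the pairs $(CC,\sim)$, where $CC$ is a subsystem of $CC(R,LM)$ and $\sim$ is a regular congruence relation on $CC$ {\em compatible with two additional operations $\sigma$ and $\wt{\sigma}$}.

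We say that a C-system isomorphic to such a quotient $CC/{\sim}$ is {\em presented over} $(R,LM)$. Two questions remain. Over which pairs can all C-systems be presented? Does the compatibility condition exclude anything, or is every regular sub-quotient of $CC(R,LM)$ isomorphic to a presented one?

Much is known when the syntax is allowed to vary. Cartmell \cite{Cartmell} obtained every C-system from a generalized algebraic theory whose signature depends on the C-system. Almeida \cite{Almeida} characterized those which come from theories without equations between sorts. Abstract quotients are treated in \cite{Csubsystems} and by Bocquet \cite{Bocquet}. The construction of $CC(R,LM)$ is extended to relative monads in \cite{Jf}. To our knowledge, neither question has been answered for a fixed syntax.

We show that the two questions have the same answer. Let $\kappa$ be an infinite cardinal. A {\em $\kappa$-pairing} consists of a set $N$ of at least $\kappa$ closed terms, a term $b$ in two variables which defines an injection $N\times N\sr N$, and a type $U$ in one variable whose instances at the elements of $N$ are distinct. Theorem \ref{main} states that, for every pair $(R,LM)$, the following are equivalent:
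\begin{enumerate}
\item $(R,LM)$ has a $\kappa$-pairing,
\item every C-system of cardinality $\le\kappa$ is presented over $(R,LM)$,
\item every C-system of cardinality $\le\kappa$ is a regular sub-quotient of $CC(R,LM)$,
\item some type in one variable has at least $\kappa$ closed instances, and every regular sub-quotient of $CC(R,LM)$ of cardinality $\le\kappa$ is presented over $(R,LM)$.
\end{enumerate}
For example, every countable C-system is presented by judgements whose terms and types are polynomials with integer coefficients. If only polynomials of degree at most one are allowed, some regular sub-quotient has no presentation.

The implication from (1) to (2) combines Cartmell's construction with a coding argument. The main point is the implication from (4) to (1). A regular congruence relation may identify two one-element types whose elements are written as different raw terms. In a presentation, a single raw term must then inhabit both types. An operation which used to read its value from that term must now compute it from the indices of the type. We apply this observation twice, obtaining first a type which depends injectively on two variables and then a pairing.

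For the syntactic pairs of \cite{Cofamodule} we can dispense with the assumption on closed instances. Consider a countable nominal signature with a closed type and a dependent type. By Theorem \ref{signatures}, all regular sub-quotients are presented if and only if some term has two occurrences of free variables. Example \ref{conj} proves the conjecture of \cite[Example 4.4]{Cofamodule} on the number of subsystems.

Notation: As in \cite{Cofamodule}, $f\circ g$ is the composite in which $f$ comes first. The cardinality of a C-system is that of its set of morphisms. We use the axiom of choice.

\subsection{The C-system $CC(R,LM)$ and its subsystems.}

Put $R_n=R(\{1,\dots,n\})$ and $M_n=LM(\{1,\dots,n\})$. The variables $1,\dots,n$ are viewed as elements of $R_n$. For $e$ in $R_n$ or $M_n$ and $f\in R_m^n$, let $e[f]=e[f_1,\dots,f_n]$ be the result of substitution. Then
$$i[f]=f_i,\qquad e[1,\dots,n]=e,\qquad e[f][g]=e[f_1[g],\dots,f_n[g]].$$
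For $m\ge n$ we also write $e$ for its image $e[1,\dots,n]$ in $R_m$ or $M_m$. Superfluous entries of a substitution are ignored. Elements of $R_0$ and $M_0$ are called {\em closed}.

Only these data are used below, and by a {\em pair} we mean any such data. A morphism of pairs preserves variables and substitution. A set of at most $\kappa$ terms and types generates a sub-pair of cardinality at most $\kappa$.

The objects of $CC(R,LM)$ are the sequences $\Gamma=(T_1,\dots,T_n)$ with $T_i\in M_{i-1}$. If $\Delta$ has length $m$, the morphisms $\Delta\sr\Gamma$ are the tuples $f\in R_m^n$. Composition is substitution, $ft$ removes the last entry, and
$$p_{(\Gamma,T)}=(1,\dots,n),\qquad f^*(\Gamma,T)=(\Delta,T[f]),\qquad q(f,(\Gamma,T))=(f,m+1).$$
The section $(1,\dots,n,t)$ of $p_{(\Gamma,T)}$ is written $(\Gamma\vdash t:T)$. An injective morphism of pairs identifies the C-system of its source with a subsystem of the C-system of its target.

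Let $C$ be a set of objects and $\wt{C}$ a set of sections. We assert $\Gamma\vdash t:T$ to mean that this section lies in $\wt{C}$. For $\Delta,\Gamma\in C$, call $f:\Delta\sr\Gamma$ {\em well typed} if $\Delta\vdash f_i:T_i[f]$ for all $i$. The following is a variant of \cite[Proposition 4.1]{Cofamodule}.

\begin{lemma}\label{sub}
Suppose that:
\begin{enumerate}
\item[(S1)] $C$ contains the empty sequence and is closed under $ft$, and $\Gamma\vdash t:T$ implies $(\Gamma,T)\in C$,
\item[(S2)] $\Gamma\vdash i:T_i$ for all $\Gamma=(T_1,\dots,T_n)\in C$ and $1\le i\le n$,
\item[(S3)] for well typed $f:\Delta\sr\Gamma$, $(\Gamma,T)\in C$ implies $(\Delta,T[f])\in C$, and $\Gamma\vdash t:T$ implies $\Delta\vdash t[f]:T[f]$.
\end{enumerate}
Then $C$ and the well typed tuples form a subsystem whose set of sections is $\wt{C}$.
\end{lemma}
\begin{proof}
Identities and projections are well typed by (S2). Composites are well typed by (S3), which also gives closure under $f^*$. It follows from (S2) and (S3) that $q(f,(\Gamma,T))=(f,m+1)$ and $s_f=(1,\dots,m,f_n)$ are well typed. Finally, $(1,\dots,n,t):\Gamma\sr(\Gamma,T)$ is well typed exactly when $\Gamma\vdash t:T$.
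\end{proof}

\begin{example}\label{conj}\rm
Let $R(X)=X\amalg\{*\}$. It is conjectured in \cite[Example 4.4]{Cofamodule} that $CC(R,R)$ has uncountably many subsystems. It has $2^{\aleph_0}$.

Over $\Gamma=(T_1,\dots,T_n)$ define depth by $d(*)=0$ and $d(i)=d(T_i)+1$. Fix a set $S$ of positive integers and let $C$ consist of all objects. Put $\Gamma\vdash t:T$ if $t$ is a variable $i$ and either $T=T_i$ or $d(T)=d(T_i)\in S$. A well typed $f$ consists of variables and satisfies $d(f_i)=d(T_i[f])+1$. By induction on $i$, substitution along $f$ preserves depth. This gives (S3), and (S1), (S2) are clear.

Over $(*,1,\dots,k,*,k+2,\dots,2k)$, the type $2k+1$ has a term if and only if $k\in S$. So different sets $S$ give different subsystems. There are no more than $2^{\aleph_0}$, since $CC(R,R)$ is countable.
\end{example}

\subsection{Regular congruence relations and conversion.}

Let $D$ be any C-system and $\Gamma$ an object of length $n$. A {\em type} $A$ over $\Gamma$ is an object of length $n+1$ whose image under $ft$ is $\Gamma$. We write this object as $(\Gamma,A)$. A {\em term} of $A$ is a section of its projection. Types and terms pull back functorially.

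The diagonal sections, pulled back to $\Gamma$, are the {\em variables} $v_1,\dots,v_n$. The {\em components} of $f:\Delta\sr\Gamma$ are the terms $f_i=f^*v_i$. Since canonical squares are pull-backs, morphisms $\Delta\sr(\Gamma,A)$ correspond to pairs $(f,a)$, where $f:\Delta\sr\Gamma$ and $a$ is a term of $f^*A$. The components of $(f,a)$ are $f_1,\dots,f_n,a$. Hence a morphism is determined by its domain, codomain and components. The components of identities and projections are variables, and for $\Delta$ of length $m$,
\begin{equation}\label{comp}
(g\circ f)_i=g^*f_i,\qquad q(f,(\Gamma,A))=(p\circ f,v_{m+1}),\qquad s_{(f,a)}=(Id,a).
\end{equation}

A {\em regular congruence relation} \cite[Definition 5.1]{Csubsystems} consists of equivalence relations $\sim$ on objects and on morphisms. They preserve length, are compatible with domain, codomain, identities, composition, $ft$, $p$, $f^*$, $q$ and $s$, and have two lifting properties:
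\begin{enumerate}
\item[(L1)] if $l(X)>0$ and $ft(X)\sim F$, then $X\sim X'$ for some $X'$ with $ft(X')=F$,
\item[(L2)] if $f:X\sr Y$, $X'\sim X$ and $Y'\sim Y$, then $f\sim f'$ for some $f':X'\sr Y'$.
\end{enumerate}
The quotient by such a relation is a C-system \cite[Lemma 5.2]{Csubsystems}.

Call a homomorphism $\varphi$ {\em regular} if it maps the types over each $\Gamma$ onto the types over $\varphi\Gamma$, and the terms of each $A$ onto the terms of $\varphi A$. Regular homomorphisms are closed under composition. Quotient maps are regular \cite[Lemma 5.3, Proposition 5.4]{Csubsystems}. Conversely, by induction on length, a regular homomorphism is surjective on objects and on each set of morphisms $\Delta\sr\Gamma$. Its kernel is therefore a regular congruence relation, and its target is the quotient. Thus the regular sub-quotients of $CC(R,LM)$ are, up to isomorphism, the targets of regular homomorphisms from its subsystems.

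\begin{definition}\rm
An {\em equality} on $D$ gives, for every $\Gamma$, an equivalence relation $\equiv$ on the types over $\Gamma$ and one on the set of all terms over $\Gamma$, such that:
\begin{enumerate}
\item[(E1)] equivalent terms have equivalent types,
\item[(E2)] if $A\equiv A'$, then every term of $A$ is equivalent to some term of $A'$,
\item[(E3)] if $f,g:\Delta\sr\Gamma$ satisfy $f_i\equiv g_i$ for all $i$, and $e\equiv e'$ are types or terms over $\Gamma$, then $f^*e\equiv g^*e'$.
\end{enumerate}
\end{definition}

The next proposition is essentially Bocquet's description of quotients by fibrant contextual congruences \cite[Section 4]{Bocquet}, which builds on work of Hofmann \cite{Hofmann}. We include a proof for C-systems because we need the construction in it.

\begin{proposition}\label{equality}
Restriction to types and terms over a common object is a bijection from regular congruence relations on $D$ to equalities on $D$.
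\end{proposition}
\begin{proof}
The restriction of the kernel of a regular homomorphism satisfies (E1)--(E3), with (E2) coming from surjectivity on terms.

Let $\equiv$ be an equality. Call $u:\Gamma\sr\Gamma'$ {\em neutral} if the two lengths agree and $u_i\equiv v_i$ for all $i$. For such $u$ and any $g:\Delta\sr\Gamma$, (E3) gives
\begin{equation}\label{neutral}
(g\circ u)_i=g^*u_i\equiv g^*v_i=g_i.
\end{equation}
So neutral morphisms are closed under composition. Identities are neutral, and pull-backs along parallel neutral morphisms are equivalent by (E3).

By induction on $n$ we define an equivalence relation $\sim$ on objects of length $n$, such that $\Gamma\sim\Gamma'$ implies the existence of a neutral morphism $\Gamma\sr\Gamma'$. The case $n=0$ is trivial. Suppose that $\sim$ is defined in length $n$. For types or terms $e$ over $\Gamma$ and $e'$ over $\Gamma'$, put $e\simeq e'$ if $\Gamma\sim\Gamma'$ and $e\equiv u^*e'$ for one, hence every, neutral $u:\Gamma\sr\Gamma'$. This relation is reflexive and transitive. It is symmetric because, for neutral $w:\Gamma'\sr\Gamma$, we have $w^*e\equiv(w\circ u)^*e'\equiv e'$.

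Put $(\Gamma,A)\sim(\Gamma',A')$ if $A\simeq A'$. In that case $p^*A\equiv(p\circ u)^*A'$ over $(\Gamma,A)$. By (E2) there is a term $c\equiv v_{n+1}$ of $(p\circ u)^*A'$, and $(p\circ u,c)$ is neutral. This completes the induction.

For $f:\Delta\sr\Gamma$ and $f':\Delta'\sr\Gamma'$, put $f\sim f'$ if $\Delta\sim\Delta'$, $\Gamma\sim\Gamma'$ and $f_i\simeq f_i'$ for all $i$. Corresponding variables of related objects are related. Moreover, $f\sim f'$ and $e\simeq e'$ imply $f^*e\simeq f'^*e'$. Indeed, for neutral $u:\Gamma\sr\Gamma'$ and $w:\Delta\sr\Delta'$ we have $(f\circ u)_i\equiv f_i\equiv(w\circ f')_i$, and hence
$$f^*e\equiv(f\circ u)^*e'\equiv(w\circ f')^*e'=w^*f'^*e'.$$
These two facts and (\ref{comp}) give compatibility with all the operations. For (L1), pull $X$ back along a neutral morphism $F\sr ft(X)$. For (L2), compose $f$ on both sides with neutral morphisms and use (\ref{neutral}). Taking $u=Id$ and using (E1), we see that $\sim$ restricts to $\equiv$.

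Finally, suppose that $\equiv$ comes from the kernel of a regular homomorphism $\varphi$. If $\varphi\Gamma=\varphi\Gamma'$, the neutral morphisms $\Gamma\sr\Gamma'$ are the lifts of the identity, and such lifts exist. By induction on length, $\Gamma\sim\Gamma'$ if and only if $\varphi\Gamma=\varphi\Gamma'$, and $e\simeq e'$ if and only if $\varphi e=\varphi e'$. So the construction recovers the kernel.
\end{proof}

Let $CC$ be a subsystem of $CC(R,LM)$. By \cite[Proposition 6.11]{Cofamodule}, the systems of equality judgements on $CC$ which obey the rules of \cite[Proposition 6.2]{Cofamodule} correspond bijectively to the regular congruence relations such that:
\begin{enumerate}
\item[($\sigma$)] if $(\Gamma,T)$ lies in $CC$ and $\Gamma\sim\Gamma'$, then $(\Gamma',T)$ lies in $CC$ and is related to $(\Gamma,T)$,
\item[($\wt{\sigma}$)] if $(\Gamma\vdash t:T)$ lies in $CC$ and $(\Gamma,T)\sim(\Gamma',T')$, then $(\Gamma'\vdash t:T')$ lies in $CC$ and is related to $(\Gamma\vdash t:T)$.
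\end{enumerate}
A {\em presentation} of $D$ over $(R,LM)$ is a regular homomorphism from a subsystem of $CC(R,LM)$ to $D$ whose kernel satisfies these two conditions.

\begin{lemma}\label{conv}
Conditions $(\sigma)$ and $(\wt{\sigma})$ hold if and only if the corresponding equality satisfies the following {\em conversion rule}: if $\Gamma\vdash t:T$ and $T\equiv T'$ over $\Gamma$, then $\Gamma\vdash t:T'$ and $(t:T)\equiv(t:T')$.
\end{lemma}
\begin{proof}
The rule is the case $\Gamma'=\Gamma$ of $(\wt{\sigma})$. Conversely, the rule allows us to take $c=n+1$ in the preceding proof. By induction, $(1,\dots,n)$ is then a neutral morphism of $CC$ between any two related objects of length $n$. Pull-back along it leaves raw expressions unchanged. This gives $(\sigma)$ and shows that $(\Gamma'\vdash t:T)$ is related to $(\Gamma\vdash t:T)$. One application of the rule over $\Gamma'$ gives $(\wt{\sigma})$.
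\end{proof}

A type is a {\em singleton} if its projection is an isomorphism. A singleton has exactly one term.

\begin{lemma}\label{collapse}
In any C-system, declare two types over $\Gamma$ equivalent if they are equal or are both singletons. Declare two terms equivalent if they are equal or their types are both singletons. This is an equality, and equivalent terms of the same type are equal.
\end{lemma}
\begin{proof}
The last assertion, (E1) and (E2) follow from the existence and uniqueness of the term of a singleton. Suppose that $f,g:\Delta\sr\Gamma$ have equivalent components. By induction on $i$, the terms $f_i$ and $g_i$ have the same type and hence are equal. So $f=g$, and (E3) follows because pull-backs of singletons are singletons.
\end{proof}

\subsection{Presentations obtained from a pairing.}

\begin{definition}\rm
Let $\kappa$ be infinite. A {\em $\kappa$-pairing} on $(R,LM)$ is a triple $(N,b,U)$, where $N\subset R_0$ has cardinality at least $\kappa$, $b\in R_2$ and $U\in M_1$, such that $(s,t)\mapsto b[s,t]$ is an injection $N\times N\sr N$ and $s\mapsto U[s]$ is injective on $N$.
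\end{definition}

Let $D$ be a C-system. For every type or term $e$ of $D$ over an object of length $m$, introduce a symbol $\langle e\rangle$ of arity $m$. Let $R^D_n$ be the set of formal terms built from $1,\dots,n$ and the term symbols. Let $M^D_n$ be the set of expressions $\langle A\rangle(t_1,\dots,t_m)$, where $A$ is a type and $t_j\in R^D_n$. These sets form a pair. The following lemma is a form of Cartmell's construction \cite{Cartmell}.

\begin{lemma}\label{cartmell}
$D$ has a presentation over $(R^D,M^D)$.
\end{lemma}
\begin{proof}
For an object $\Theta$ of $D$ of length $n$, define a partial evaluation $val_\Theta$ of expressions in $n$ variables. Put $val_\Theta(i)=v_i$. If $e$ lies over $\Xi$ and there is a morphism $g:\Theta\sr\Xi$ with components $val_\Theta(t_j)$, put $val_\Theta(\langle e\rangle(t_1,\dots,t_m))=g^*e$. In all other cases the value is undefined.

Suppose that $h:\Theta'\sr\Theta$ has components $val_{\Theta'}(f_i)$ and that $val_\Theta(x)$ is defined. Induction on $x$, using $(h\circ g)_j=h^*g_j$, gives
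\begin{equation}\label{val}
val_{\Theta'}(x[f])=h^*val_\Theta(x).
\end{equation}

Define $C$ and $\varphi:C\sr Ob(D)$ by induction. The empty sequence goes to the final object. Put $(\Gamma,T)\in C$ if $\Gamma\in C$ and $val_{\varphi\Gamma}(T)$ is defined, and let $\varphi(\Gamma,T)=(\varphi\Gamma,val_{\varphi\Gamma}(T))$. Put $\Gamma\vdash t:T$ if $(\Gamma,T)\in C$ and $val_{\varphi\Gamma}(t)$ is a term of $val_{\varphi\Gamma}(T)$.

Condition (S1) is clear, and (S2) follows from (\ref{val}) applied to projections. Let $f:\Delta\sr\Gamma$ be well typed. By (\ref{val}) and induction on $l(\Gamma)$, the values of the $f_i$ are the components of a morphism $\varphi f:\varphi\Delta\sr\varphi\Gamma$. Now (\ref{val}) gives (S3), and together with (\ref{comp}) it shows that $\varphi$ is a homomorphism.

Every type or term $e$ over $\varphi\Gamma$ is the value of $\langle e\rangle(1,\dots,n)$, so $\varphi$ is regular. The judgement $\Gamma\vdash t:T$ and its image depend on $T$ only through its value. Hence the conversion rule holds.
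\end{proof}

Consequently, any injective morphism of pairs $(R^D,M^D)\sr(R,LM)$ gives a presentation of $D$ over $(R,LM)$. A morphism from $(R^D,M^D)$ is specified by choosing freely an element of $R_m$ or $M_m$ for each term or type symbol of arity $m$.

\begin{proposition}\label{universal}
If $(R,LM)$ has a $\kappa$-pairing, then every C-system $D$ of cardinality at most $\kappa$ has a presentation over $(R,LM)$.
\end{proposition}
\begin{proof}
Choose pairwise distinct elements of $N$: an element $c_e$ for each symbol $\langle e\rangle$, and an element $d_i$ for each $i\ge1$. For a symbol of arity $m$ put
$$z_e=b[c_e,b[1,b[2,\dots b[m,c_e]\dots]]]\in R_m,$$
which means $b[c_e,c_e]$ when $m=0$. Send a term symbol $\langle e\rangle$ to $z_e$ and a type symbol $\langle A\rangle$ to $U[z_A]$.

For a formal term $t$, let $\hat t\in N$ be obtained from its image by substituting $b[d_i,d_i]$ for each variable $i$. Then $\hat t=b[x,y]$ for unique $x,y\in N$. The element $x$ tells us which variable $t$ is, or which symbol it begins with. If $t=\langle e\rangle(t_1,\dots,t_m)$, then $y$ determines $\hat t_1,\dots,\hat t_m$. By induction, $\hat t$ determines $t$. Since $U$ is injective on $N$, the same argument applies to formal types. So the morphism of pairs is injective.
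\end{proof}

Let $F$ be the free set with one binary operation $x\cdot y$ on $\kappa$ generators. It has cardinality $\kappa$, and its operation is injective.

\begin{lemma}\label{extract}
Let $b\in R_2$ and $U\in M_1$. Let $N'\subset R_0$ be closed under $b$, and let $\nu:N'\sr F$ be a surjection. Suppose that $\nu(b[s,t])=\nu(s)\cdot\nu(t)$ and that $U[s]=U[t]$ implies $\nu(s)=\nu(t)$, for all $s,t\in N'$. Then $(R,LM)$ has a $\kappa$-pairing.
\end{lemma}
\begin{proof}
Lifting the generators gives a section $j$ of $\nu$ with $j(x\cdot y)=b[j(x),j(y)]$. The triple $(j(F),b,U)$ is a $\kappa$-pairing.
\end{proof}

\begin{proposition}\label{necessary}
If every C-system of cardinality at most $\kappa$ is a regular sub-quotient of $CC(R,LM)$, then $(R,LM)$ has a $\kappa$-pairing.
\end{proposition}
\begin{proof}
Let $G_n$ be obtained from $F$ by freely adjoining $n$ variables. The C-system $CC(G,G)$ has cardinality $\kappa$, so there is a regular homomorphism $\varphi$ onto it from a subsystem of $CC(R,LM)$.

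Choose $X\in G_0=F$ and lift it to a closed type $X'$. Lift the term $(X,X\vdash 1\cdot2:X)$ to $(X',X'\vdash b:X')$, and lift the object $(X,1)$ to $(X',U)$. Let $N'$ be the set of closed terms of $X'$ in the subsystem. Then $\varphi$ induces a surjection $\nu:N'\sr F$. Since $\varphi$ preserves pull-backs, $\nu(b[s,t])=\nu(s)\cdot\nu(t)$, and the closed type $U[s]$ goes to $\nu(s)$. Lemma \ref{extract} applies.
\end{proof}

\subsection{Regular sub-quotients defined by models.}

We now construct the sub-quotients on which presentations will be tested. The first step is the familiar interpretation of judgements by partial equivalence relations, cf.\ \cite{Allen}.

\begin{definition}\rm
A {\em model with $k$ parameters} consists of an equivalence relation $\approx$ on $M_k$ and, for every $T\in M_k$, a subset $|T|\subset R_k$ with an equivalence relation. The subset and its relation depend only on the $\approx$-class of $T$.
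\end{definition}

In describing a model we use the following convention. Unless otherwise specified, all relations are the identity and $|T|$ is empty.

Let $\Gamma=(T_1,\dots,T_n)$ and $a,a'\in R_k^n$. Write $a\approx_\Gamma a'$ if, for every $i$, we have $T_i[a]\approx T_i[a']$ and $a_i,a'_i$ are equivalent elements of $|T_i[a]|$. This relation is symmetric and transitive. If $a\approx_\Gamma a$, we call $a$ an {\em instance} of $\Gamma$.

Fix a family of models. Over $\Gamma$ define:
\begin{enumerate}
\item $T\equiv T'$ if, in every model, $a\approx_\Gamma a'$ implies $T[a]\approx T'[a']$,
\item $(t:T)\equiv(t':T')$ if $T\equiv T'$ and, in every model, $a\approx_\Gamma a'$ implies that $t[a]$ and $t'[a']$ are equivalent elements of $|T[a]|$.
\end{enumerate}
Both relations are symmetric and transitive, because $a\approx_\Gamma a'$ implies $a'\approx_\Gamma a$ and $a\approx_\Gamma a$.

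Let $C$ consist of those $\Gamma$ for which $T_i\equiv T_i$ over $(T_1,\dots,T_{i-1})$ for all $i$. Put $\Gamma\vdash t:T$ if $\Gamma\in C$ and $(t:T)\equiv(t:T)$. For $(\Gamma,T)\in C$, call $T$ {\em contractible} if it has a term and $|T[a]|$ is a single class for every instance $a$ of $\Gamma$ in every model.

\begin{lemma}\label{models}
These judgements define a subsystem $CC$. There is a regular homomorphism $\theta:CC\sr D$ with the following properties over each $\Gamma\in C$:
\begin{enumerate}
\item equivalent types or terms have the same image,
\item all contractible types have the same image, and this image has exactly one term,
\item two terms of the same type which have the same image are equivalent,
\item if $T$ has no terms and $\theta T=\theta T'$, then $T\equiv T'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conditions (S1) and (S2) follow from the definitions. Suppose that $(f_i:T_i[f])\equiv(g_i:T_i[g])$ over $\Delta$ for all $i$. Then $a\approx_\Delta a'$ implies $f[a]\approx_\Gamma g[a']$. Hence $e\equiv e'$ over $\Gamma$ implies $e[f]\equiv e'[g]$ over $\Delta$. Taking $f=g$ gives (S3), and the general case gives (E3). Condition (E1) is part of the definition.

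If $\Gamma\vdash t:T$ and $T\equiv T'$, then $(t:T)\equiv(t:T')$ by definition. Symmetry and transitivity give $\Gamma\vdash t:T'$. This proves the conversion rule, and with it (E2).

Let $D_0$ be the quotient of $CC$ by this equality, and let $D$ be the quotient of $D_0$ by the equality of Lemma \ref{collapse}. The composite $\theta$ is regular and satisfies (1).

If $t$ is a term of a contractible type $T$, then $(n+1:T)\equiv(t:T)$ over $(\Gamma,T)$, where $n=l(\Gamma)$. So $t$ becomes inverse to the projection in $D_0$, and $T$ becomes a singleton. This gives (2). Property (3) follows from the last assertion of Lemma \ref{collapse}. If $T$ has no terms, then by regularity its image in $D_0$ has none and is not a singleton. This gives (4).
\end{proof}

Whenever we apply this lemma, we first replace $(R,LM)$ by the sub-pair generated by the expressions named in the construction. There will be at most $\kappa$ of these. Thus $D$ will be a regular sub-quotient of the original $CC(R,LM)$ of cardinality at most $\kappa$.

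\subsection{Pairings obtained from presentations.}

Call $(R,LM)$ {\em $\kappa$-complete} if every regular sub-quotient of $CC(R,LM)$ of cardinality at most $\kappa$ has a presentation over $(R,LM)$.

Let $\theta:CC\sr D$ be as in Lemma \ref{models}, and let $\psi:CC'\sr D$ be a presentation. We say that an object, type or term of $CC'$ {\em lifts} one of $CC$ if they have the same image in $D$. By regularity of $\psi$, every object has a lift, every type has a lift over a given lift of its base, and every term has a lift in a given lift of its type. Substitution of lifts into a lift gives a lift. By Lemma \ref{conv}, a term of $CC'$ can be moved to any type over the same object with the same image. This changes neither its raw expression nor its image.

\begin{lemma}\label{step1}
Suppose that $(R,LM)$ is $\kappa$-complete and that some $U\in M_1$ takes at least $\kappa$ values on $R_0$. Then there are $V\in M_2$ and subsets $E_1,E_2\subset R_0$ of cardinality $\kappa$ such that $(s,t)\mapsto V[s,t]$ is injective on $E_1\times E_2$.
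\end{lemma}
\begin{proof}
Choose a subset of $R_0$ of cardinality $\kappa$ on which $U$ is injective. Inside it choose disjoint sets $I,J$ of cardinality $\kappa$ and four further elements. Let $X,P,W_1,W_2$ be the values of $U$ at these four elements, and let $\gamma:I\sr J$ be a bijection. The letters $i,j$ range over $I,J$. The closed types $X,P,W_1,W_2,U[i],U[j]$ are pairwise distinct.

Consider two models without parameters. In both, $|X|=I$ and $|P|=J$. In addition:
\begin{enumerate}
\item in the first, $|W_1|=I$, and $P$ and all the $U[i]$ form one $\approx$-class,
\item in the second, $|W_2|=I$, $|U[i]|=\{\gamma(i)\}$, and all elements of $|P|$ are equivalent.
\end{enumerate}
In both models, related instances of $(X)$ or of $(X,U[1])$ are equal. So $(X,U[1],U[2])\in C$. We also have closed terms $i:X$ and $j:P$.

The object $(W_r)$ has instances in the $r$-th model and in that model only. Consequently:
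\begin{enumerate}
\item[(a)] over $(W_1)$ we have $U[i]\equiv P$ and $(j:U[i])\equiv(j:P)$,
\item[(b)] over $(W_2)$ the types $U[i]$ and $P$ are contractible, and $\gamma(i)$ is a term of $U[i]$,
\item[(c)] over each $(W_r)$ the types $U[j]$ have no terms and are pairwise inequivalent, so they have distinct images in $D$.
\end{enumerate}

Choose a presentation of $D$. Lift the closed types $X,P,W_r$ to $X',P',W_r'$, and lift $(X,U[1],U[2])$ to $(X',A,V)$. Lift the closed terms $i:X$ and $j:P$ to $i':X'$ and $j':P'$.

By (a) and (b), the types $A[i']$ and $P'$ have the same image over $(W'_r)$, for both values of $r$. Conversion gives
$$W'_r\vdash j':A[i'].$$
For $r=1$ this term lifts $j:U[i]$, by (a). For $r=2$ it lifts $\gamma(i):U[i]$, by (b). Hence the closed expression $V[i',j']$, viewed as a type over $(W_1')$, lifts $U[j]$. The same expression, viewed as a type over $(W_2')$, lifts $U[\gamma(i)]$. By (c), $V[i',j']$ determines both $i$ and $j$. Take $E_1=\{i'\mid i\in I\}$ and $E_2=\{j'\mid j\in J\}$.
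\end{proof}

\begin{lemma}\label{step2}
If $(R,LM)$ is $\kappa$-complete and has $V,E_1,E_2$ as in Lemma \ref{step1}, then it has a $\kappa$-pairing.
\end{lemma}
\begin{proof}
Choose $d\in E_1$ and distinct $e_0,e_1\in E_2$. Identify $E_1-\{d\}$ with $F$ by a bijection, and choose a bijection $\gamma:F\sr E_2-\{e_0,e_1\}$. Put $X=V[d,e_0]$ and $Y=V[d,e_1]$. Consider the single model without parameters in which, for $x,y\in F$,
$$|X|=F,\qquad |Y|=\gamma(F),\qquad |V[x,\gamma(y)]|=\{x\cdot y\},\qquad |V[y,e_0]|=\{\gamma(y)\}.$$
It is well defined because $V$ is injective on $E_1\times E_2$. All its relations are the identity, so every object lies in $C$. We have
\begin{equation}\label{twoterms}
X,Y,V[1,2]\vdash 3:X\qquad\mbox{and}\qquad X,V[1,e_0]\vdash 2:Y.
\end{equation}
By Lemma \ref{models}, $\theta$ maps $F$ bijectively onto the closed terms of $\theta X$. The closed types $V[x,\gamma(y)]$ and $V[y,e_0]$ are contractible, so they have a common image with a unique term. The closed types $V[x,e_1]$, $x\in F$, have no terms and are pairwise inequivalent, so they have distinct images.

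Choose a presentation of $D$. Lift $X,Y$ to closed types $X',Y'$, and lift (\ref{twoterms}) to
$$X',Y',A\vdash f:X'\qquad\mbox{and}\qquad X',B\vdash g:Y'.$$
Lift $(X,V[1,e_1])$ to $(X',U)$. Lift the common image of the contractible closed types, together with its term, to a closed type $P$ with a term $o$. Put
$$b=f[1,g[2,o],o]\in R_2.$$

Let $N'$ be the set of closed terms of $X'$. For $s\in N'$, let $\nu(s)\in F$ be the term which $s$ lifts. The map $\nu$ is surjective. Take $s,t\in N'$, and put $x=\nu(s)$ and $y=\nu(t)$.

The type $B[t]$ lifts $V[y,e_0]$. By conversion, $o$ is a term of $B[t]$, and it lifts $\gamma(y)$. So $g[t,o]$ is a term of $Y'$ which lifts $\gamma(y)$. It follows that $A[s,g[t,o]]$ lifts $V[x,\gamma(y)]$. By conversion again, $o$ is a term of this type, and as such it lifts $x\cdot y$. Therefore $b[s,t]\in N'$ and $\nu(b[s,t])=x\cdot y$.

Finally, $U[s]$ lifts $V[x,e_1]$ and so determines $x$. Lemma \ref{extract} applies.
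\end{proof}

\begin{theorem}\label{main}
Let $R$ be a monad on sets, $LM$ a left module over $R$ with values in sets, and $\kappa$ an infinite cardinal. The following are equivalent:
\begin{enumerate}
\item $(R,LM)$ has a $\kappa$-pairing,
\item every C-system of cardinality at most $\kappa$ has a presentation over $(R,LM)$,
\item every C-system of cardinality at most $\kappa$ is isomorphic to a regular sub-quotient of $CC(R,LM)$,
\item $(R,LM)$ is $\kappa$-complete and some $U\in M_1$ takes at least $\kappa$ values on $R_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Proposition \ref{universal} shows that (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Proposition \ref{necessary}. Conditions (1) and (2) together give (4). Lemmas \ref{step1} and \ref{step2} show that (4) implies (1).
\end{proof}

\begin{example}\rm
Let $LM=R$ and let $U$ be the variable. For the monad of commutative rings, the polynomial $(x+y)^2+x$ is injective on pairs of natural numbers, and gives an $\aleph_0$-pairing. For $\lambda$-terms modulo $\beta$-conversion, $\lambda z.zxy$ gives an $\aleph_0$-pairing on all closed terms. Every countable C-system is therefore presented over each of these two pairs.

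Now let $R_n$ consist of the integer polynomials of degree at most one in $n$ variables. The set $R_0$ is infinite. Every $b\in R_2$ satisfies
$$b[b[x,y],b[z,w]]=b[b[x,z],b[y,w]],$$
so a set $N$ on which $b$ is an injective operation has at most one element. Hence some countable regular sub-quotient of $CC(R,R)$ has no presentation over $(R,R)$.
\end{example}

\begin{remark}\rm
The second half of (4) cannot be omitted. If every $M_n$ is a point, the conversion rule holds trivially, but there is no pairing. We do not classify the $\kappa$-complete pairs among all those in which every $U$ has fewer than $\kappa$ closed instances. The next section gives a necessary condition which applies to such pairs, and treats the syntactic case.
\end{remark}

\subsection{Pairs associated with signatures.}

\begin{proposition}\label{unary}
Suppose that $M_0\ne\emptyset$ and that $U[1]\ne U[2]$ in $M_2$ for some $U\in M_1$. If $(R,LM)$ is $\aleph_0$-complete, then some $f\in R_2$ depends on both variables, that is, $f[1,2]\ne f[1,3]$ and $f[1,2]\ne f[3,2]$ in $R_3$.
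\end{proposition}
\begin{proof}
Choose $X\in M_0$, and write $\alpha_1,\alpha_2,\alpha_3$ for the variables of $R_3$. The elements $X,U[\alpha_1],U[\alpha_2],U[\alpha_3]$ of $M_3$ are distinct, since an equation between two of them would give $U[1]=U[2]$ by substitution. Consider two models with three parameters:
\begin{enumerate}
\item $|X|=\{\alpha_1,\alpha_2,\alpha_3\}$ and $|U[\alpha_1]|=\{\alpha_2,\alpha_3\}$,
\item $|X|=\{\alpha_1,\alpha_2\}$, $|U[\alpha_1]|=\{\alpha_1\}$ and $|U[\alpha_2]|=\{\alpha_2\}$.
\end{enumerate}
Every object lies in $C$, and $X,U[1]\vdash2:X$. Choose a presentation of $D$ and lift this term to $X',A\vdash f:X'$.

Over $(X,U[1],U[1])$, the terms $2$ and $3$ of $X$ are inequivalent by the first model. They have distinct images by Lemma \ref{models}(3), and they are lifted by $f[1,2]$ and $f[1,3]$ over $(X',A[1],A[1])$. This gives the first inequality.

The object $\Theta=(X,U[1],U[2],X,U[4])$ has no instances in the first model. In the second, its instances are $(\alpha,\alpha,\alpha,\beta,\beta)$ with $\alpha,\beta\in\{\alpha_1,\alpha_2\}$. So over $\Theta$ the types $U[1]$ and $U[4]$ are contractible, with terms $2$ and $5$. As terms of $X$, these two variables are inequivalent.

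Over a lift of $\Theta$, lift the terms $1,4$ of $X$ to terms $s,s'$ of $X'$, and lift $2:U[1]$ to $t:A[s]$. By conversion, $t$ is also a term of $A[s']$, and there it lifts $5:U[4]$. Thus $f[s,t]$ and $f[s',t]$ lift $2:X$ and $5:X$, and must be distinct. This gives the second inequality.
\end{proof}

We consider two classes of syntactic pairs:
\begin{enumerate}
\item[(i)] the pairs $(R,R)$ of binding signatures \cite{HM2007}, of any cardinality,
\item[(ii)] the pairs associated in \cite[Section 7]{Cofamodule} with countable nominal signatures and countable sets of parameters.
\end{enumerate}
In both classes, the elements of $R_n$ and $M_n$ are finite well-sorted expressions modulo $\alpha$-equivalence. The free variables $1,\dots,n$ occur as leaves, and substitution replaces these leaves. In particular, if $i$ occurs in $e$, then $e[f]$ determines $f_i$.

\begin{theorem}\label{signatures}
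Let $(R,LM)$ be of the form (i) or (ii). Suppose that there is a closed type and that some type contains a free variable. Then every regular sub-quotient of $CC(R,LM)$ has a presentation over $(R,LM)$ if and only if some term contains at least two occurrences of free variables.
\end{theorem}
\begin{proof}
Choose $U\in M_1$ in which the variable occurs. If no term contains two occurrences, then no element of $R_2$ depends on both variables. Proposition \ref{unary} gives a regular sub-quotient without a presentation.

Suppose that some term contains at least two occurrences. Replacing the first by $1$ and all others by $2$, we obtain $b\in R_2$ in which both variables occur. For every $n$, the term $b$ is injective on $R_n\times R_n$ and $U$ is injective on $R_n$. Moreover, $b[s,t]$ is longer than both $s$ and $t$.

Assume first that $R_0\ne\emptyset$. Then $\kappa=|R_0|$ is infinite and $(R_0,b,U)$ is a $\kappa$-pairing. The C-system $CC(R,LM)$ has cardinality $\kappa$. In case (ii) this holds by countability. In case (i) it holds because distinct operations give distinct closed terms. Theorem \ref{main} applies.

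Assume now that $R_0=\emptyset$, so that we are in case (ii). A regular sub-quotient $D$ is countable, has no closed terms, and has at most $|M_0|$ closed types. By Lemma \ref{cartmell} it suffices to embed $(R^D,M^D)$ into $(R,LM)$.

Send the type symbols of arity zero to distinct elements of $M_0$. All other symbols have positive arity, and we number them by natural numbers. Define $w_r\in R_1$ by $w_0=1$ and $w_{r+1}=b[1,w_r]$. For the symbol with number $r$ and arity $m$ put
$$z_r=b[1,b[w_r,L_m]],\qquad L_m=b[1,b[2,\dots b[m-1,m]\dots]],\qquad L_1=1.$$
Send this symbol to $z_r$ if it is a term symbol, and to $U[z_r]$ if it is a type symbol.

The term $z_r[t_1,\dots,t_m]$ is not a variable. It determines $t_1$ and $w_r[t_1]$, hence $r$ by comparison of lengths, and then $m$ and all the $t_j$. Since $R_0=\emptyset$, it contains a free variable, so $U[z_r[t_1,\dots,t_m]]$ does not come from $M_0$. Induction on formal expressions shows that the morphism is injective.
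\end{proof}

In case (i), the condition of the theorem says that some operation has at least two arguments. Thus the compatibility with $\sigma$ and $\wt{\sigma}$ excludes no isomorphism class for the syntax of Martin-L\"of type theory, whereas it does exclude one for the monad $X\mapsto X\amalg\{*\}$.

\begin{thebibliography}{9}
\bibitem{Allen} S.~F. Allen. A non-type-theoretic definition of Martin-L\"of's types. In {\em Proceedings of the Second Symposium on Logic in Computer Science}, IEEE, 1987.
\bibitem{Almeida} D. Almeida. A categorical model structure for generalized algebraic theories. arXiv:2608.27667, 2026.
\bibitem{Bocquet} R. Bocquet. Coherence of strict equalities in dependent type theories. arXiv:2010.14166, 2020.
\bibitem{Cartmell} J. Cartmell. Generalised algebraic theories and contextual categories. Ph.D. thesis, Oxford, 1978; and {\em Ann. Pure Appl. Logic} 32 (1986), 209--243.
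\bibitem{HM2007} A. Hirschowitz and M. Maggesi. Modules over monads and linearity. In {\em Logic, Language, Information and Computation}, LNCS 4576, Springer, 2007.
\bibitem{Hofmann} M. Hofmann. Conservativity of equality reflection over intensional type theory. In {\em Types for Proofs and Programs}, LNCS 1158, Springer, 1996.
\bibitem{Csubsystems} V. Voevodsky. Subsystems and regular quotients of C-systems. arXiv:1406.7413, 2014.
\bibitem{Cofamodule} V. Voevodsky. C-system of a module over a monad on sets. arXiv:1407.3394, version of September 2014.
\bibitem{Jf} V. Voevodsky. C-system of a module over a $Jf$-relative monad. arXiv:1602.00352, 2016.
\end{thebibliography}

\end{document}
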